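\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\DD}{\mathrm{D}^2}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Electro-energy-reaction-diffusion systems]{Global weak solutions,
weak--strong uniqueness, and exponential equilibration for
electro-energy-reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


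\begin{abstract}
Electro-energy-reaction-diffusion systems describe charged species that diffuse, drift
in their own electric field, react, and heat the surrounding medium. Global weak solutions
are constructed for large data in three-dimensional Lipschitz domains, with Neumann or Robin
conditions for the potential and under growth conditions on the heat conductivity and the
reactions. The number of species is arbitrary, the concentrations may be unbounded, and the
Onsager matrix is full and degenerates at vacuum. The solutions satisfy the mass balances and
the local entropy inequality, and they conserve the total energy. They coincide with a strong
solution as long as one exists. In the absence of boundary equilibria, they converge
exponentially fast to the state of maximal entropy. The main estimate uses the Poisson
equation to recover the direction that the entropy production does not control.
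\end{abstract}

\maketitle

\section{Introduction}

Charged particles moving through a solid or a solvent release heat, and this heat acts back
on their motion. Thermodynamically consistent models for this coupling were derived for
semiconductors in \cite{AGH02,Wac90} and for any number of reacting species in \cite{Mie11}.
They are known as electro-energy-reaction-diffusion systems. Hopf, Kniely, and Mielke
\cite{HKM26} have characterized their equilibria, and they list the existence of global
solutions and the convergence to equilibrium as open questions. We answer both questions
for large data in three space dimensions, for the coefficients and boundary conditions
specified below, and we prove weak--strong uniqueness. Our starting point is the entropy
approach of Georgiadis and J\"ungel \cite{GeJu24} to nonisothermal Maxwell--Stefan systems.

\subsection{Model equations}

Consider $n$ species with concentrations $\bm c=(c_1,\ldots,c_n)$, charge numbers
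$q_i\in\R$, and formation energies $E_i\ge0$. Together with the temperature $\theta$ and the
electric potential $\Phi$, they satisfy in $\Omega\subset\R^3$, for $t>0$,
\begin{align}
 \pa_tc_i+\diver J_i&=R_i(\bm c,\theta),\quad i=1,\ldots,n,\label{1.mass}\\
 \pa_tu+\diver J_0&=-\sum_{i=1}^nq_iJ_i\cdot\na\Phi-\bm E\cdot\bm R,\label{1.energy}\\
 -\diver(\eps\na\Phi)&=\rho+\rho_d,\qquad\rho=\bm q\cdot\bm c.\label{1.poisson}
\end{align}
Here $u$ is the thermal energy, $R_i$ are reaction rates, $\eps$ is the permittivity, and
$\rho_d$ is a fixed charge density (the doping). The right-hand side of \eqref{1.energy}
consists of the Joule heat and the reaction heat. With the exterior unit normal $\nu$,
the boundary and initial conditions are
\begin{equation}\label{1.bic}
 J_i\cdot\nu=0\ \ (i=0,\ldots,n),\quad\eps\na\Phi\cdot\nu+\omega\Phi=g\quad\mbox{on }\pa\Omega,
 \qquad(\bm c,\theta)(0)=(\bm c^0,\theta^0).
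\end{equation}

We write $z=(\bm c,\theta)$ and $|\bm c|=\sum_ic_i$. The state space is
$\cO=[0,\infty)^n\times(0,\infty)$, with interior $\cO^\circ$. The entropy $s$, the energy $u$,
and the chemical potentials $\theta y_i$ derive from a Helmholtz free energy:
\begin{equation}\label{1.f}
 f=\theta\sum_{i=1}^nc_i(\log c_i-1)+f^{\rm ex}(\bm c,\theta),\quad
 s=-\pa_\theta f,\quad u=f+\theta s,\quad y_i=\frac{\pa_{c_i}f}{\theta}.
\end{equation}
The fluxes are given by an Onsager matrix $\mathbb M(z)$,
\begin{equation}\label{1.flux}
 (J_1,\ldots,J_n,J_0)^T=-\mathbb M(F_1,\ldots,F_n,F_0)^T,\quad
 F_i=\na y_i+q_i\frac{\na\Phi}{\theta},\quad F_0=-\na\frac1\theta.
\end{equation}

\subsection{State of the art}

Without an electric field, energy-reaction-diffusion systems are well understood. We refer to
\cite{HHMM18,MiMi18} for the decay to equilibrium, to \cite{FHKM22} for global weak and
renormalized solutions, and to \cite{Hop22} for weak--strong uniqueness. For electrodiffusion
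at constant temperature, see, e.g., \cite{BFPR14,GGH96}.

Much less is known when both the field and the temperature are present. Stationary states
were studied in \cite{GlHu05,HKM26}. Global solutions were obtained in \cite{DGJ97} for a
bounded and uniformly positive definite Onsager matrix, which excludes mobilities
proportional to the concentrations. The result of \cite{BPZ17} covers large data and
includes a fluid flow, but it relies on a constraint that keeps the concentrations bounded.
Other existence results simplify the energy equation \cite{JPR13}, omit the field
\cite{ZaJu15}, or require small data \cite{HLLL20} or a nearly constant initial temperature
\cite{AbLi26}. As far as we recall, exponential decay has also been shown for a two-species
model under the assumption that a global solution with uniform pointwise bounds exists.
No such bounds are assumed here.

From \cite{GeJu24} we take the following strategy. A square is completed in the Onsager form,
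so that the entropy production controls combinations of $\na\sqrt{c_i}$ and $\na\log\theta$.
The one direction that escapes is recovered from a constraint. We also use the regularization
in $\log\theta$ of \cite{GeJu24,HeJu21}. The present problem differs in three respects:
\begin{itemize}
\item[(i)] In \cite{GeJu24}, the missing direction is supplied by the pressure constraint.
Here it is the field $\na\Phi/\theta$, and we obtain it by testing the Poisson equation
with $\rho/\theta$.
\item[(ii)] The concentrations are not bounded. The basic estimates do not prevent the
electrostatic energy from concentrating, which would destroy the conservation of energy.
\item[(iii)] The Joule heat has no sign and is not known to be integrable, so that
\eqref{1.energy} cannot be tested with $\theta$. We work with the entropy balance instead,
and we need a scheme that conserves the total energy in the limit.
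\end{itemize}

\subsection{Main results}

Set $\Omega_T=\Omega\times(0,T)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. Let $X=H^1(\Omega)$ if
$\omega\not\equiv0$, and let $X$ be the subspace of functions with mean zero if $\omega\equiv0$. The
potential belonging to $z$ is the function $\Phi\in X$ such that
\begin{equation}\label{1.P}
 \cB(\Phi,\phi):=\int_\Omega\eps\na\Phi\cdot\na\phi\dx+\int_{\pa\Omega}\omega\Phi\phi\dS
 =\int_\Omega(\rho+\rho_d)\phi\dx+\int_{\pa\Omega}g\phi\dS
\end{equation}
for all $\phi\in X\cap L^\infty(\Omega)$. We abbreviate $\cB(\Phi)=\cB(\Phi,\Phi)$. The quantities
$$
 B_{ij}=\sqrt{c_ic_j}\,\pa_{c_j}y_i,\qquad b_i=\sqrt{c_i}\,\theta\pa_\theta y_i,\qquad y_i-\log c_i
$$
extend continuously to $\cO$, and $B$ is symmetric. Our assumptions, with a constant $K\ge1$, are:
\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^3$ is a bounded Lipschitz domain,
$\eps,\rho_d\in L^\infty(\Omega)$, $\inf\eps>0$, $\omega,g\in L^\infty(\pa\Omega)$, and $\omega\ge0$.
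\item[(A2)] Free energy: $f^{\rm ex}\in C^3(\cO)$, $\pa_\theta u>0$, and for some $m\ge1$, with
$L=1+\log(1+|\bm c|)+|\log\theta|$,
\begin{gather*}
 K^{-1}\mathbb I\le B\le K\mathbb I,\qquad|\bm b|^2\le K|\bm c|,\qquad|y_i-\log c_i|\le KL,\\
 K^{-1}\theta\le u\le K(\theta+\theta^m+|\bm c|\theta),\\
 K^{-1}\big(u+|\log\theta|+|\bm c|\log(1+|\bm c|)\big)-K\le u-s\le K\big(u+(1+|\bm c|)L\big).
\end{gather*}
\item[(A3)] Onsager matrix: $\mathbb M=\Lambda A\Lambda$, where $A$ is symmetric and continuous on $\cO$,
$K^{-1}\mathbb I\le A\le K\mathbb I$, and
$$
 \Lambda=\operatorname{diag}(\sqrt{c_1},\ldots,\sqrt{c_n},\theta\sqrt\kappa),\quad
 \kappa=\kappa_0(\theta)+|\bm c|,\quad\kappa_0(\theta)=\theta^{-k}+\theta^l.
$$
Here $l\ge\max\{1,m/2\}$. We require $k\ge1/3$ if $\omega\equiv g\equiv0$ and $k>2$ otherwise.
\item[(A4)] Reactions: $\bm R\in C^0(\cO;\R^n)$, $\bm q\cdot\bm R=0$, and
$\sigma_R:=-\bm R\cdot(\bm y+\bm E/\theta)\ge0$ in $\cO^\circ$. For every $\delta>0$ there is $C_\delta$ such that
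$|\bm R|\le\delta\sigma_R+C_\delta(u+\kappa)$. We extend $\sigma_R$ to $\cO$ by its lower limit.
\item[(A5)] Data: $z^0:\Omega\to\cO$ is measurable, $u^0,s^0\in L^1(\Omega)$, and \eqref{1.P} has a
solution $\Phi^0\in X$. If $\omega\equiv0$, then $\int_\Omega(\rho^0+\rho_d)\dx+\int_{\pa\Omega}g\dS=0$.
\end{itemize}
Thus the heat conductivity is comparable to $\kappa$, the sum of a lattice part $\kappa_0$ and a carrier
part $|\bm c|$ of Wiedemann--Franz type. Examples are given in Section \ref{sec.model}.

The weighted forces $G=(G_1,\ldots,G_n,G_0)=\Lambda F$ make sense at vacuum:
\begin{equation}\label{1.G}
 G_i=2\sum_{j=1}^nB_{ij}\na\sqrt{c_j}+b_i\na\log\theta+q_i\sqrt{c_i}\,\frac{\na\Phi}{\theta},\qquad
 G_0=\sqrt\kappa\,\na\log\theta.
\end{equation}
The mass fluxes, the entropy flux, and the entropy production are
\begin{equation}\label{1.J}
 J_i=-\sqrt{c_i}(AG)_i,\quad J_s=\sum_{i=1}^n\sqrt{c_i}\,y_i(AG)_i-\sqrt\kappa(AG)_0,\quad
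 \sigma=G^TAG+\sigma_R.
\end{equation}
We call $z:\Omega\to\cO$ \emph{admissible} if $u,s\in L^1(\Omega)$, $\sqrt{c_i},\log\theta\in H^1(\Omega)$, and
$G_0$, $q_i\sqrt{c_i}\na\Phi/\theta\in L^2(\Omega)$. We define
$$
 \cE(z)=\int_\Omega(u+\bm E\cdot\bm c)\dx+\frac12\cB(\Phi),\quad
 \cF(z)=\cE(z)-\int_\Omega s\dx,\quad\cD(z)=\int_\Omega\sigma\dx.
$$

A \emph{weak solution} is a measurable function $z:\Omega\times(0,\infty)\to\cO$ such that $z(t)$ is
admissible for a.e.\ $t$, $u,s\in L^\infty(0,T;L^1(\Omega))$ and $\sigma\in L^1(\Omega_T)$ for all $T$, and
\begin{align}
 &\int_0^\infty\!\!\int_\Omega(c_i\pa_t\varphi+J_i\cdot\na\varphi+R_i\varphi)\dx\dt+\int_\Omega c_i^0\varphi(0)\dx=0,\label{1.w1}\\
 &\int_0^\infty\!\!\int_\Omega(s\pa_t\varphi+J_s\cdot\na\varphi+\sigma\varphi)\dx\dt+\int_\Omega s^0\varphi(0)\dx\le0,\label{1.w2}\\
 &\cE(z(t))=\cE(z^0)\quad\mbox{for a.e. }t>0,\label{1.w3}
\end{align}
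for all Lipschitz functions $\varphi\ge0$ with compact support in $\overline\Omega\times[0,\infty)$.
All integrals are finite by Lemma \ref{lem.key} below. The replacement of \eqref{1.energy} by
\eqref{1.w2}--\eqref{1.w3} follows the theory of Feireisl and Novotn\'y for the
Navier--Stokes--Fourier system \cite{FeNo09}.

\begin{theorem}[Global existence]\label{thm.ex}
Under Assumptions (A1)--(A5), there is a weak solution to \eqref{1.mass}--\eqref{1.flux}.
\end{theorem}

The entropy production controls $G$, but it does not separate diffusion from drift in
\eqref{1.G}. At constant temperature, one separates them by integrating $\na\rho\cdot\na\Phi$ by parts.
With the weight $1/\theta$, this produces the term $\rho\na\log\theta\cdot\na\Phi/\theta$, which is absorbed
by the heat conduction of the carriers. The result is a bound for $\sqrt{\bm c}$ in $H^1(\Omega)$ at
each fixed time, polynomial in $\cD$. This is enough to exclude concentrations of energy and entropy.
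The approximate scheme is formulated in the dual entropy variables of \cite{DGJ97}, in which the Joule heat
disappears. The electrostatic energy lost by the implicit Euler method is returned as heat.

Our second result shows that the weak formulation loses no information about regular solutions.
By a \emph{strong solution} we mean a solution of \eqref{1.mass}--\eqref{1.flux} in the usual
variational sense such that $\bar z$ and $\bar\Phi$ are Lipschitz continuous on
$\overline\Omega\times[0,T]$ and $\bar z$ takes values in $\cO^\circ$ there.

\begin{theorem}[Weak--strong uniqueness]\label{thm.wsu}
Let (A1)--(A5) hold, and let $A$ and $\bm R$ be locally Lipschitz continuous in $\cO^\circ$. If $z$ is a
weak solution and $\bar z$ a strong solution with the same initial data, then $z=\bar z$ a.e.\ in $\Omega_T$.
\end{theorem}

No pointwise bounds are imposed on $z$. As in \cite{FeNo12,GeJu24}, the proof uses a relative
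entropy, here
\begin{equation}\label{1.H}
\begin{aligned}
 \cH(z|\bar z)&=\int_\Omega H(z|\bar z)\dx+\frac12\cB(\Phi-\bar\Phi),\\
 H(z|\bar z)&=u-\bar u-\bar\theta(s-\bar s)-\bar\theta\bar{\bm y}\cdot(\bm c-\bar{\bm c}).
\end{aligned}
\end{equation}
The entropy flux exceeds what $H$ controls by a logarithm, and we conclude with Osgood's lemma.

For the third result, let $\cS\subset\bm q^\perp$ be a subspace containing the range of $\bm R$, and let $P_\cS$ be
the orthogonal projection onto it. We assume:
\begin{itemize}
\item[(A6)] On each compact subset of $\cO^\circ$, we have $|P_\cS(\bm y+\bm E/\theta)|^2\le C\sigma_R$.
There are no boundary equilibria: if $(\bm c,\theta)\in\cO\setminus\cO^\circ$ and $\sigma_R(\bm c,\theta)=0$, then
no nonnegative vector in $\int_\Omega\bm c^0\dx+\cS$ has the same set of vanishing components as $\bm c$.
\end{itemize}

\begin{theorem}[Exponential equilibration]\label{thm.exp}
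Let (A1)--(A6) hold. Among the admissible states with $\cE(z)=\cE(z^0)$ and
$\int_\Omega(\bm c-\bm c^0)\dx\in\cS$, there is a unique maximizer $z^\infty$ of the total entropy. Moreover, there
are $C,\gamma>0$ such that every weak solution satisfies, for a.e.\ $t>0$,
$$
 \cH(z(t)|z^\infty)+\|\bm c(t)-\bm c^\infty\|_1^2+\|u(t)-u^\infty\|_1^2
 +\|\Phi(t)-\Phi^\infty\|_{H^1(\Omega)}^2\le Ce^{-\gamma t}.
$$
\end{theorem}

The proof establishes the inequality $\cH\le C\cD$. It uses compactness, in the spirit of \cite{GGH96},
so the rate is not explicit.

The questions of \cite{HKM26} are posed without fixing the coefficients, and we do not treat every case.
Our results do not cover Dirichlet conditions for $\Phi$, lattice conductivities that stay bounded as
$\theta\to0$ or $\theta\to\infty$, or general mass-action networks violating (A4). We do not claim that
\eqref{1.energy} holds in the sense of distributions.

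Section \ref{sec.model} contains the balance laws and examples. The relative entropy and the main
estimate are discussed in Section \ref{sec.prep}. Theorems \ref{thm.ex}, \ref{thm.wsu}, and \ref{thm.exp} are
proved in Sections \ref{sec.ex}, \ref{sec.wsu}, and \ref{sec.exp}.

\section{Modeling}\label{sec.model}

It follows from \eqref{1.f} that $\theta\,\mathrm ds=\mathrm du-\theta\bm y\cdot\mathrm d\bm c$. For a strong solution,
we may test \eqref{1.mass} with $-y_i\varphi$ and \eqref{1.energy} with $\varphi/\theta$. This gives
\begin{equation}\label{2.s}
 \pa_ts+\diver J_s=\sigma,\qquad J_s=\frac{J_0}{\theta}-\sum_{i=1}^ny_iJ_i,
\end{equation}
with $J_s\cdot\nu=0$, in agreement with \eqref{1.J}. Testing with $q_i\Phi+E_i$ and $1$ shows that $\cE$ is constant.
Hence strong solutions satisfy \eqref{1.w1}--\eqref{1.w3} with equality in \eqref{1.w2}.

\emph{Free energies.} Ideal carriers in a medium of heat capacity $c_w>0$ are described by
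\begin{equation}\label{2.ideal}
 f=-c_w\theta(\log\theta-1)+\theta\sum_{i=1}^nc_i\Big(\log\frac{c_i}{\beta_i\theta^{\gamma_i}}-1\Big),
 \quad\beta_i>0,\ \gamma_i\ge0.
\end{equation}
Then $u=(c_w+\sum_i\gamma_ic_i)\theta$, $B=\mathbb I$, and $b_i=-\gamma_i\sqrt{c_i}$. Assumption (A2) holds with $m=1$, since
$\theta+|\log\theta|\le C(\theta-\log\theta)$.

A second family, of the type proposed in \cite{MiMi18} and used in \cite{HKM26}, is
$$
 s=c_w\log u+\beta u^\alpha-\sum_{i=1}^nc_i\Big(\log\frac{c_i}{\beta_iu^{\alpha_i}}-1\Big),
 \quad\beta\ge0,\quad\alpha,\alpha_i\in[0,1).
$$
The relation $u/\theta=c_w+\alpha\beta u^\alpha+\sum_i\alpha_ic_i$ defines $u$ as a smooth function on $\cO$, and
$f=u-\theta s$. With $d=c_w+\alpha(1-\alpha)\beta u^\alpha+\sum_i\alpha_ic_i$, we compute
$$
 B_{ij}=\delta_{ij}-\frac{\alpha_i\alpha_j\sqrt{c_ic_j}}{d},\qquad
 \theta\pa_\theta\log u=\frac{u}{\theta d}\in\Big[1,\frac1{1-\alpha}\Big].
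$$
In particular, $B\ge(1-\max_i\alpha_i)\mathbb I$. Assumption (A2) holds with $m=1/(1-\alpha)$. For the lower bound on
$u-s$, use $c_i\log u\le c_i\log(c_i/\delta)+\delta u$ with small $\delta$.

\emph{Onsager matrices.} Let $M_{ij}=\sqrt{c_ic_j}\,a_{ij}$, where $(a_{ij})$ is symmetric, bounded, and uniformly
positive definite. Let the heats of transport satisfy $|h_i|\le C\theta$, and let the conductivity $\kappa_*$ be comparable to $\kappa$.
All coefficients are continuous on $\cO$. As in \cite{GeJu24}, the matrix
$$
 \mathbb M=\begin{pmatrix}M&M\bm h\\(M\bm h)^T&\bm h^TM\bm h+\kappa_*\theta^2\end{pmatrix}
$$
gives a complete square,
$$
 F^T\mathbb MF=\sum_{i,j=1}^na_{ij}(G_i+t_iG_0)\cdot(G_j+t_jG_0)+\frac{\kappa_*}{\kappa}|G_0|^2,\qquad
 t_i=\frac{\sqrt{c_i}\,h_i}{\theta\sqrt\kappa}.
$$
The $t_i$ are bounded, so (A3) holds. Cross diffusion and Soret and Dufour effects of any strength are therefore included.

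\emph{Reactions.} Consider reversible reactions with forward and backward rates $r_+$ and $r_-$, each of which
contributes $(r_+-r_-)\log(r_+/r_-)$ to $\sigma_R$. Since
$$
 |r_+-r_-|\le e^{1/\delta}\min\{r_+,r_-\}+\delta(r_+-r_-)\log(r_+/r_-),
$$
the growth condition in (A4) holds if $\min\{r_+,r_-\}\le C(u+\kappa)$. Only the smaller rate is restricted. An example is
the bipolar semiconductor model with \eqref{2.ideal}, $\bm q=(-1,1)$, and the Shockley--Read--Hall term
$$
 R_1=R_2=\frac{n_*^2-c_1c_2}{\tau_1(c_1+n_*)+\tau_2(c_2+n_*)},\qquad
 n_*^2=\beta_1\beta_2\theta^{\gamma_1+\gamma_2}e^{-(E_1+E_2)/\theta},
$$
where $\tau_1,\tau_2>0$. It also satisfies (A6) with $\cS=\operatorname{span}\{(1,1)\}$, because $\sigma_R=\infty$ if $c_1c_2=0$.
If $\bm R=0$ and $\cS=\{0\}$, then (A6) just says that all initial masses are positive.

\section{Preparations}\label{sec.prep}

Throughout, $\chi$ is a smooth function on $[0,\infty]$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$, and $\chi=0$ on $[2,\infty]$.

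\subsection{Entropy variables and relative entropy}

By (A2), the Hessian of $f/\theta$ with respect to $\bm c$ is at least $K^{-1}\operatorname{diag}(1/c_i)$. Hence
$f(\cdot,\theta)$ is strictly convex and superlinear, and $y_i\to-\infty$ as $c_i\to0$. Minimizing $f-\theta\bm y\cdot\bm c$, we see that
$z\mapsto(\bm y,\theta)$ is a $C^2$ diffeomorphism from $\cO^\circ$ onto $\R^n\times(0,\infty)$, and $\pa\bm c/\pa\bm y$ is positive
definite. Furthermore, $z\mapsto(\bm c,u)$ is a homeomorphism of $\cO$. We set
\begin{equation}\label{3.eta}
 v=-\frac1\theta,\quad V_i=q_i\Phi+E_i,\quad\eta_i=y_i-vV_i,
 \quad\mbox{so that}\quad F_i=\na\eta_i+V_i\na v,\quad F_0=\na v.
\end{equation}

\begin{lemma}\label{lem.H}
We have $H(z|\bar z)\ge0$ for $z\in\cO$, $\bar z\in\cO^\circ$. Let $\cK_0\subset\cO^\circ$ be compact and let $\cK\subset\cO^\circ$ be a compact
neighborhood of $\cK_0$. Then, for $\bar z\in\cK_0$,
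\begin{align*}
 C^{-1}|z-\bar z|^2\le H(z|\bar z)\le C|z-\bar z|^2&\quad\mbox{if }z\in\cK,\\
 1+u+|s|+|\bm c|\log(2+|\bm c|)\le CH(z|\bar z)&\quad\mbox{if }z\notin\cK.
\end{align*}
\end{lemma}

\begin{proof}
We write
\begin{align*}
 H&=\big[f(\bm c,\theta)+(\bar\theta-\theta)\pa_\theta f(\bm c,\theta)-f(\bm c,\bar\theta)\big]\\
 &\quad+\big[f(\bm c,\bar\theta)-f(\bar{\bm c},\bar\theta)-\pa_{\bm c}f(\bar{\bm c},\bar\theta)\cdot(\bm c-\bar{\bm c})\big].
\end{align*}
Since $\pa_\theta^2f=-\pa_\theta u/\theta<0$ and $\pa_{\bm c}^2f>0$, both brackets are nonnegative, and Taylor's formula gives the firstestimate. In particular, $-s$ is a convex function of $(\bm c,u)$ with gradient $(\bm y,v)$. Thus $H$ is convex in $(\bm c,u)$, and it is
bounded below by a positive constant on a small sphere around $(\bar{\bm c},\bar u)$. It follows that $1+|\bm c|+u\le CH$ outside $\cK$.
Finally, $\bar\theta(u-s)\le H+C(1+|\bm c|+u)$, and we conclude by (A2).
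\end{proof}

Let $\bar z$ take values in $\cK_0$. By \eqref{1.P}, $\int_\Omega\bar\Phi(\rho-\bar\rho)\dx=\cB(\Phi-\bar\Phi,\bar\Phi)$, and therefore
\begin{equation}\label{3.HE}
 \cH(z|\bar z)=\cE(z)-\cE(\bar z)-\int_\Omega\bar\theta\big(\bar{\bm\eta}\cdot(\bm c-\bar{\bm c})+s-\bar s\big)\dx.
\end{equation}

The size of the fluxes is measured by
$$
 \Theta=\kappa_0(\theta)+|\bm c|\log^2(2+|\bm c|).
$$
Let $\theta_*=\max\{\theta,1/\theta\}$, so that $\kappa_0\ge\theta_*^{1/3}$. Distinguishing the cases $\theta_*^{1/6}\le2+|\bm c|$ and
$\theta_*^{1/6}>2+|\bm c|$, we find that $(1+|\bm c|)L^2\le C\Theta$. Hence, by (A2),
\begin{equation}\label{3.Theta}
 \kappa+\sum_{i=1}^nc_iy_i^2\le C\Theta,\quad|s|\le C(u+\Theta),\quad
 \sum_{i=1}^n|J_i|+|J_s|\le C\Theta^{1/2}|G|.
\end{equation}

\subsection{Estimates from the entropy production}

The next lemma is the main step. It concerns a fixed time and uses only the Poisson equation. We write
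$\bm a=(q_i\sqrt{c_i})_{i=1}^n$, $Y=\na\log\theta$, and $Z=\na\Phi/\theta$.

\begin{lemma}\label{lem.key}
Let $z$ be admissible with $\cF(z)\le\cF_0$, and let $\cD=\cD(z)$. There are constants $C,N\ge1$ and $r>1$, depending only on $\cF_0$
and the coefficients, such that
\begin{align}
 \|u\|_1+\|s\|_1+\|\bm c\|_1+\|\log\theta\|_1+\|\Phi\|_{H^1(\Omega)}&\le C,\label{3.a}\\
 \|\log\theta\|_{H^1(\Omega)}^2+\|\kappa_0\|_3&\le C(1+\cD),\label{3.b}\\
 \|\sqrt{\bm c}\|_{H^1(\Omega)}+\||\bm a|Z\|_2+\|u\|_{3/2}+\|\Theta\|_{3/2}&\le C(1+\cD)^N,\label{3.c}\\
 \int_\Omega(|\bm c|^r+u^r)\dx+\sup_{M\ge3}\,(\log M)^{2/3}\int_{\{\kappa_0>M\}}\kappa_0\dx&\le C(1+\cD).\label{3.d}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the temperature.} Estimate \eqref{3.a} follows from (A2), $E_i\ge0$, and the coercivity of $\cB$ on $X$. In particular,
$|\log\theta|\le C$ on a set of measure $|\Omega|/2$. The gradients of $\log\theta$, $\theta^{-k/2}$, and $\theta^{l/2}$ are bounded by $C|G_0|$,
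and $\|G\|_2^2\le K\cD$. The Poincar\'e inequality, applied to truncations, shows that the squared $H^1(\Omega)$ norms of these three
functions are at most $C(1+\cD)$. Sobolev's embedding gives \eqref{3.b}.

\emph{Step 2: the field.} Equation \eqref{1.P} holds for all $\phi\in H^1(\Omega)$ if $\rho_d$ is replaced by
$\tilde\rho_d=\rho_d-\lambda$. Here $\lambda$ is a constant, which vanishes if $\omega\not\equiv0$ and is bounded by \eqref{3.a} otherwise. We test with
$$
 \phi_M=\rho\,\chi(|\bm c|/M)\min\{1/\theta,M\},
$$
which is a bounded Lipschitz function of $(\sqrt{\bm c},\log\theta)$. As $|\rho|\le|\bm a||\bm c|^{1/2}$, we have
$$
 |\na\phi_M||\na\Phi|\le C|\bm a||Z|\big(|\na\sqrt{\bm c}|+|\bm c|^{1/2}|Y|\big)\in L^1(\Omega)
$$
uniformly in $M$. Using $\rho(\rho+\tilde\rho_d)\ge-\tilde\rho_d^2/4$ and letting $M\to\infty$, we obtain
\begin{equation}\label{3.test}
 \int_\Omega\eps(\na\rho-\rho Y)\cdot Z\dx\ge-C\int_\Omega\frac{\mathrm dx}{\theta}-CI,\qquad
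 I=\int_{\pa\Omega}|g-\omega\Phi|\frac{|\bm c|}{\theta}\dS.
\end{equation}
With $G'=(G_1,\ldots,G_n)$, definition \eqref{1.G} reads as
\begin{equation}\label{3.inv}
 2\na\sqrt{\bm c}=B^{-1}(G'-\bm bY-\bm aZ).
\end{equation}
Consequently,
$$
 \na\rho=2\bm a^T\na\sqrt{\bm c}=\bm a^TB^{-1}(G'-\bm bY)-(\bm a^TB^{-1}\bm a)Z,\qquad
 \bm a^TB^{-1}\bm a\ge K^{-1}|\bm a|^2.
$$
We insert this into \eqref{3.test}. Because $\kappa\ge|\bm c|$, we have $|\bm b||Y|\le C|G_0|$ and $|\rho||Y|\le|\bm a||G_0|$. Thus
$$
 \||\bm a|Z\|_2^2\le C\||\bm a|Z\|_2\|G\|_2+C\|1/\theta\|_1+CI.
$$
Since $k\ge1/3$, it holds that $1/\theta\le\kappa_0^3$. By Young's inequality, \eqref{3.b}, and \eqref{3.inv},
\begin{equation}\label{3.aux}
 \|\sqrt{\bm c}\|_{H^1(\Omega)}^2+\||\bm a|Z\|_2^2\le C(1+\cD)^3+CI.
\end{equation}

\emph{Step 3: the boundary term.} If $\omega\equiv g\equiv0$, then $I=0$. Otherwise $k>2$, and $1/p=3/4-1/(2k)$ defines a number
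$p\in(4/3,2)$. The trace embedding $H^1(\Omega)\hookrightarrow L^4(\pa\Omega)$, applied to $\Phi$ and $\theta^{-k/2}$, yields
$$
 I\le\|g-\omega\Phi\|_{L^4(\pa\Omega)}\|1/\theta\|_{L^{2k}(\pa\Omega)}\|\bm c\|_{L^p(\pa\Omega)}
 \le C(1+\cD)^{1/k}\|\sqrt{\bm c}\|_{L^{2p}(\pa\Omega)}^2.
$$
The interpolated trace inequality and \eqref{3.a} bound the last factor by $C\|\sqrt{\bm c}\|_{H^1(\Omega)}^{2\vartheta}$ with
$\vartheta=3/2-1/p<1$. So $I$ can be absorbed in \eqref{3.aux} at the cost of a power of $1+\cD$.

\emph{Step 4: integrability.} We now have a polynomial bound for $\|\bm c\|_3$. Since $l\ge\max\{1,m/2\}$,
$$
 \|u\|_{3/2}+\|\Theta\|_{3/2}\le C\big(1+\|\kappa_0\|_3+\|\bm c\|_3\big)^2,
$$
which completes \eqref{3.c}. The bound for $|\bm c|^r+u^r$ follows by interpolation between $L^1$ and $L^{3/2}$, for $r$ close to one.
Finally, $|\{\kappa_0>M\}|\le C/\log M$ by \eqref{3.a}, and H\"older's inequality with \eqref{3.b} gives the rest of \eqref{3.d}.
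\end{proof}

\begin{lemma}\label{lem.comp}
Let $(z_j)$ be admissible with $\cF(z_j)+\cD(z_j)\le C$. Then a subsequence converges a.e.\ to an admissible state $z$. Along this subsequence,
$\bm c_j\to\bm c$ in $L^2(\Omega)$, $(u_j,s_j)\to(u,s)$ in $L^1(\Omega)$, $\Phi_j\to\Phi$ in $H^1(\Omega)\cap L^\infty(\Omega)$, and
$\cD(z)\le\liminf\cD(z_j)$.
\end{lemma}

\begin{proof}
Since $\cF$ is bounded below, Lemma \ref{lem.key} gives uniform bounds. We may assume that $\sqrt{\bm c_j}$ and $\log\theta_j$ converge weakly in
$H^1(\Omega)$, strongly in $L^4(\Omega)$, and a.e. By \eqref{3.Theta}, \eqref{3.c}, and Vitali's theorem, $u_j$, $s_j$, and $\kappa_j$ converge in $L^1(\Omega)$.
Stampacchia's estimate for \eqref{1.P} bounds $\Phi_j-\Phi$ in $H^1(\Omega)\cap L^\infty(\Omega)$ by $C\|\rho_j-\rho\|_2$.
The coefficients $B$, $\bm b$, $\sqrt\kappa$ in \eqref{1.G} converge strongly in $L^2(\Omega)$. The drift term is bounded in $L^2(\Omega)$ and converges
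a.e.\ along a subsequence. Hence $G(z_j)\rightharpoonup G(z)$ weakly in $L^1(\Omega)$ and, being bounded, in $L^2(\Omega)$. We conclude by weak lower
semicontinuity and Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

We follow the boundedness-by-entropy method \cite{Jue15} in the form of \cite{GeJu24,HeJu21}. The unknowns are $\bm\eta$ and $w=\log\theta$,
and a single parameter $\tau\in(0,1)$ serves as the time step and the regularization parameter.

\subsection{The approximate problem}

We first recover the state and the potential from $(\bm\eta,w)$. By \eqref{3.eta}, this amounts to a nonlinear Poisson equation.

\begin{lemma}\label{lem.inv}
Let $(\bm\eta,w)\in C^0(\overline\Omega;\R^{n+1})$ and $\theta=e^w$. There is a unique $\Phi\in X\cap L^\infty(\Omega)$ solving \eqref{1.P} with
$\bm c=\bm c(\bm\eta-(\bm q\Phi+\bm E)/\theta,\theta)$. The map $(\bm\eta,w)\mapsto\Phi$ is continuous into $H^1(\Omega)$, and it maps bounded sets
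to bounded subsets of $H^1(\Omega)\cap L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
We have $\rho=\varrho(x,\Phi)$, where $\varrho$ is continuous and nonincreasing in $\Phi$, because $\pa\bm c/\pa\bm y>0$. Let $\varrho_M$ be obtained by
truncating the argument $\Phi$ at $\pm M$, $M\ge1$. The truncated problem is solved by convex minimization. Testing with $\Phi$ gives
$$
 \cB(\Phi)+\int_\Omega|\varrho_M(x,\Phi)-\varrho(x,0)||\Phi|\dx\le C\|\Phi\|_{H^1(\Omega)}.
$$
Thus $\|\Phi\|_{H^1(\Omega)}$, $\|\varrho_M(\cdot,\Phi)\|_1$, and the constant $\lambda$ from the proof of Lemma \ref{lem.key} are bounded independently of $M$.
The source $\varrho_M+\rho_d-\lambda$ is then bounded above where $\Phi>0$ and bounded below where $\Phi<0$. Stampacchia's truncation method yields
$\|\Phi\|_\infty\le C$, and we choose $M>C$. If $\Phi'$ is a solution for another function $\varrho'$, monotonicity implies that
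$\|\Phi-\Phi'\|_{H^1(\Omega)}\le C\|\varrho(\cdot,\Phi')-\varrho'(\cdot,\Phi')\|_2$. This proves uniqueness and continuity.
\end{proof}

Let $\bar z$ be the state at the previous time step, with $\bar u,\bar s\in L^1(\Omega)$ and potential $\bar\Phi\in X$. We seek
$(\bm\eta,w)\in H^2(\Omega;\R^{n+1})$ such that
\begin{equation}\label{4.scheme}
 \mathcal L(\bm\phi,\phi_0)+\mathcal A(\bm\phi,\phi_0)=0\quad\mbox{for all }(\bm\phi,\phi_0)\in H^2(\Omega;\R^{n+1}),
\end{equation}
where
\begin{align*}
 \mathcal L(\bm\phi,\phi_0)&=\sum_{i=1}^n\int_\Omega\Big(\frac{c_i-\bar c_i}{\tau}\phi_i-J_i\cdot\na\phi_i-R_i\phi_i\Big)\dx
 -\int_\Omega\Big(J_0+\sum_{i=1}^nV_iJ_i\Big)\cdot\na\phi_0\dx\\
 &\quad+\frac1\tau\int_\Omega\Big(u-\bar u+\bm V\cdot(\bm c-\bar{\bm c})-\frac{\cB(\Phi-\bar\Phi)}{2|\Omega|}\Big)\phi_0\dx,\\
 \mathcal A(\bm\phi,\phi_0)&=\sum_{i=1}^n\int_\Omega\big(\tau\DD\eta_i:\DD\phi_i+\tau^{1/2}\eta_i\phi_i\big)\dx\\
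 &\quad+\tau\int_\Omega\big(e^w\DD w:\DD\phi_0+e^w|\na w|^2\na w\cdot\na\phi_0+w\phi_0\big)\dx.
\end{align*}
All quantities are functions of $(\bm\eta,w)$ through Lemma \ref{lem.inv}, \eqref{1.flux}, and \eqref{3.eta}. The equation for $\phi_0$ discretizes the sum of
\eqref{1.energy} and the mass balances multiplied by $V_i$. The term containing $\cB(\Phi-\bar\Phi)$ is an artificial heat source.

The form $\mathcal L$ has two properties. First,
$\int_\Omega\Phi(\rho-\bar\rho)\dx-\frac12\cB(\Phi-\bar\Phi)=\frac12\cB(\Phi)-\frac12\cB(\bar\Phi)$, so
\begin{equation}\label{4.L1}
 \mathcal L(0,1)=\frac{\cE(z)-\cE(\bar z)}{\tau}.
\end{equation}
Second, for $\varphi\in C^2(\overline\Omega)$ with $\varphi\ge0$,
\begin{equation}\label{4.L2}
 \mathcal L(\bm\eta\varphi,v\varphi)\ge\int_\Omega\Big(-\frac{s-\bar s}{\tau}\varphi+\sigma\varphi+J_s\cdot\na\varphi\Big)\dx.
\end{equation}
Indeed, $\bm\eta+v\bm V=\bm y$, and $\bm y\cdot(\bm c-\bar{\bm c})+v(u-\bar u)\ge-(s-\bar s)$ because $H(\bar z|z)\ge0$. The artificial heat source contributes a
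nonnegative term, since $v<0$. By \eqref{3.eta}, the flux terms equal $\varphi G^TAG+J_s\cdot\na\varphi$. Finally, $-\bm R\cdot\bm\eta=\sigma_R$, as $\bm q\cdot\bm R=0$.

\subsection{Solution of the approximate problem}

Let $(\bm\eta^*,w^*)\in W^{1,4}(\Omega;\R^{n+1})$ and $\vartheta\in[0,1]$. We evaluate $\mathcal L$ and the coefficients $e^w$, $|\na w|^2$ of $\mathcal A$ at
$(\bm\eta^*,w^*)$. By the Lax--Milgram lemma, the linear problem $\vartheta\mathcal L+\mathcal A=0$ has a unique solution in $H^2(\Omega;\R^{n+1})$, which is zero for
$\vartheta=0$. The solution operator is continuous and compact on $W^{1,4}(\Omega;\R^{n+1})\times[0,1]$, by Lemma \ref{lem.inv}, dominated convergence, and the
compact embedding $H^2(\Omega)\hookrightarrow W^{1,4}(\Omega)$.

At a fixed point, we test with $(\bm\eta,1+v)$. We have $\DD v=e^{-w}(\DD w-\na w\otimes\na w)$ and
\begin{equation}\label{4.sq}
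 \DD w:(\DD w-\na w\otimes\na w)+|\na w|^4\ge\tfrac12\big(|\DD w|^2+|\na w|^4\big).
\end{equation}
Hence \eqref{4.L1} and \eqref{4.L2} give
\begin{equation}\label{4.F}
 \vartheta\Big(\frac{\cF(z)-\cF(\bar z)}{\tau}+\cD(z)\Big)+\cR\le0,
\end{equation}
where
$$
 \cR=\tau\|\DD\bm\eta\|_2^2+\tau^{1/2}\|\bm\eta\|_2^2+\frac\tau2\big(\|\DD w\|_2^2+\|\na w\|_4^4\big)+\tau\int_\Omega w(1-e^{-w})\dx.
$$
The functional $\cF$ is bounded below, and $w(1-e^{-w})\ge\max\{0,|w|-C\}$. So all fixed points lie in a bounded subset of $H^2(\Omega;\R^{n+1})$.
The Leray--Schauder theorem provides a solution to \eqref{4.scheme}. It is admissible, since $\bm y$ and $w$ belong to $H^1(\Omega)\cap L^\infty(\Omega)$.

\subsection{Discrete energy and entropy balances}

The test function $(0,1)$ in \eqref{4.scheme} yields
\begin{equation}\label{4.E}
 \cE(z)-\cE(\bar z)=-\tau^2\int_\Omega w\dx.
\end{equation}
We claim that for $\varphi\in C^2(\overline\Omega)$ with $\varphi\ge0$,
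\begin{equation}\label{4.S}
 \int_\Omega\frac{s-\bar s}{\tau}\varphi\dx\ge\int_\Omega(\sigma\varphi+J_s\cdot\na\varphi)\dx-C\|\varphi\|_{C^2}\,\tau^{1/8}(1+\cR).
\end{equation}
By \eqref{4.L2}, we need a lower bound for $\mathcal A(\bm\eta\varphi,v\varphi)$. The terms in which $\varphi$ is not differentiated are at least
$-C\tau\|\varphi\|_\infty$, in view of \eqref{4.sq} and $-we^{-w}\ge-1$. The other terms are bounded by $C\|\varphi\|_{C^2}$ times
$$
 \tau\|\bm\eta\|_{H^2(\Omega)}\|\bm\eta\|_{H^1(\Omega)}+\tau\int_\Omega\big(|\DD w|(1+|\na w|)+|\na w|^3\big)\dx.
$$
The first summand is at most $C\tau\|\bm\eta\|_{H^2(\Omega)}^{3/2}\|\bm\eta\|_2^{1/2}\le C\tau^{1/8}\cR$. The second one is at most $C\tau^{1/4}(1+\cR)$.
This proves \eqref{4.S}.

\subsection{Uniform estimates and compactness}

We iterate \eqref{4.scheme}, starting from $z^0$, and denote by $z^{(\tau)}$ the function that equals the $j$th iterate on $((j-1)\tau,j\tau]$. Summing \eqref{4.F} gives
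\begin{equation}\label{4.unif}
 \cF(z^{(\tau)}(t))\le\cF(z^0),\qquad\int_0^\infty\big(\cD(z^{(\tau)})+\cR^{(\tau)}\big)\dt\le C.
\end{equation}
Fix $T>0$. Subsequences are not relabeled, and a diagonal argument covers all $T$. By \eqref{3.d}, the families $u^{(\tau)}$ and $\Theta^{(\tau)}$ are
equi-integrable in $\Omega_T$. By \eqref{3.Theta} and (A4), so are $\bm c^{(\tau)}$, $s^{(\tau)}$, and $\bm R^{(\tau)}$, and the fluxes $J_1^{(\tau)},\ldots,J_n^{(\tau)},J_s^{(\tau)}$ are
bounded in $L^1(\Omega_T)$.

Let $\xi^{(\tau)}=(\sqrt{\bm c^{(\tau)}},\log\theta^{(\tau)})$, which is bounded in $L^1(\Omega_T)$. Where $\xi$ is bounded, \eqref{3.inv} gives
$|\na\xi|\le C(|G|+|\na\Phi|)$. Therefore
\begin{equation}\label{4.trunc}
 \psi(\xi^{(\tau)})\mbox{ is bounded in }L^2(0,T;H^1(\Omega))\quad\mbox{for every }\psi\in C_c^1(\R^{n+1}).
\end{equation}

\emph{Concentrations and entropy.} Let $p^{(\tau)}$ be one of the functions $c_i^{(\tau)}$, $s^{(\tau)}$, and let $\varphi\in C^2(\overline\Omega)$, $\varphi\ge0$.
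The function $t\mapsto\int_\Omega p^{(\tau)}\varphi\dx$ is uniformly bounded. By \eqref{4.scheme} or \eqref{4.S}, the negative parts of its increments have a
uniformly bounded sum on $(0,T)$. So it is bounded in $BV(0,T)$ and relatively compact in $L^1(0,T)$. By equi-integrability, this compactness extends to all
$\varphi\in L^\infty(\Omega)$. Hence $Pp^{(\tau)}$ is relatively compact in $L^1(\Omega_T)$ whenever $P$ is the averaging operator on a finite partition of $\Omega$.

Now $p^{(\tau)}$ is an equi-integrable, continuous function of $\xi^{(\tau)}$. Given $\delta>0$, there is thus $\psi\in C_c^1(\R^{n+1})$ such that
$\|p^{(\tau)}-\psi(\xi^{(\tau)})\|_{L^1(\Omega_T)}\le\delta$ for all $\tau$. By \eqref{4.trunc} and the compactness of $H^1(\Omega)\hookrightarrow L^1(\Omega)$, a fine
partition satisfies $\|(1-P)\psi(\xi^{(\tau)})\|_{L^1(\Omega_T)}\le\delta$. Since $P$ is a contraction in $L^1$, we obtain $\|(1-P)p^{(\tau)}\|_{L^1(\Omega_T)}\le3\delta$.
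Consequently, $\bm c^{(\tau)}$ and $s^{(\tau)}$ converge in $L^1(\Omega_T)$ along a sequence $\tau\to0$.

\emph{Temperature.} The continuous map $z\mapsto(\bm c,s)$ is injective on $\cO$, since $\pa_\theta s=\pa_\theta u/\theta>0$. Its restriction to any compact set has a uniformly
continuous inverse. Outside a set of arbitrarily small measure, $z^{(\tau)}$ lies in a compact subset of $\cO$ that does not depend on $\tau$. Hence $\xi^{(\tau)}$ is a Cauchy sequence in
measure, and we may assume that $z^{(\tau)}\to z$ a.e., with $z\in\cO$. By Vitali's theorem, $u^{(\tau)}$, $s^{(\tau)}$, and $\bm R^{(\tau)}$ converge in $L^1(\Omega_T)$ to $u(z)$, $s(z)$, and $\bm R(z)$.
By Fatou's lemma, $\liminf\cD(z^{(\tau)}(t))<\infty$ for a.e.\ $t$. Lemma \ref{lem.comp} then shows that $z(t)$ is admissible and satisfies \eqref{3.a}.

\emph{Potential.} We infer from \eqref{1.P} that
$$
 \|\Phi^{(\tau)}-\Phi\|_{H^1(\Omega)}\le C\|\rho^{(\tau)}-\rho\|_{6/5}\le C\|\rho^{(\tau)}-\rho\|_1^{3/4}\|\rho^{(\tau)}-\rho\|_3^{1/4}.
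$$
The factor with the $L^1$ norm tends to zero in measure on $(0,T)$. The other one is bounded in measure, by \eqref{3.c} and \eqref{4.unif}. As the left-hand side is bounded,
$\Phi^{(\tau)}\to\Phi$ strongly in $L^2(0,T;H^1(\Omega))$.

\subsection{The limit $\tau\to0$}

We may assume that $G^{(\tau)}\rightharpoonup G^*$ weakly in $L^2(\Omega_T)$. By \eqref{1.G}, $G$ is linear in $(\na\xi,\na\Phi)$, with coefficients that are continuous in $\xi$.
On the support of $\chi(|\xi|/M)$, we can replace $\na\xi$ by the gradient of a truncation as in \eqref{4.trunc}, which converges weakly. Thus
$\chi(|\xi^{(\tau)}|/M)G^{(\tau)}\rightharpoonup\chi(|\xi|/M)G(z)$ for every $M$, and $G^*=G(z)$.

The coefficients of $G$ in the fluxes \eqref{1.J} are continuous on $\cO$, and their squares are bounded by $C\Theta$. They therefore converge strongly in $L^2(\Omega_T)$, and
$$
 J_i^{(\tau)}\rightharpoonup J_i\quad(i=1,\ldots,n),\qquad J_s^{(\tau)}\rightharpoonup J_s\quad\mbox{weakly in }L^1(\Omega_T).
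$$
For bounded $\varphi\ge0$, the integral of $\sigma\varphi$ is lower semicontinuous along the sequence. Moreover,
$|\mathcal A(\bm\phi,0)|\le C\tau^{1/4}\cR^{1/2}\|\bm\phi\|_{H^2(\Omega)}$. We sum by parts in time in \eqref{4.scheme} with $\phi_0=0$ and in \eqref{4.S}. In the limit, we obtain
\eqref{1.w1} and \eqref{1.w2} for smooth $\varphi$, and by approximation for Lipschitz $\varphi$.

Finally, \eqref{4.E} and \eqref{3.a} give $|\cE(z^{(\tau)}(t))-\cE(z^0)|\le C\tau(T+1)$ on $(0,T)$. Since $u^{(\tau)}$, $\bm c^{(\tau)}$, and $\Phi^{(\tau)}$ converge strongly, \eqref{1.w3} follows.
The total charge is conserved by \eqref{1.w1}. If $\omega\equiv0$, the compatibility condition in (A5) therefore persists, and \eqref{1.poisson} holds with $\lambda=0$.
Theorem \ref{thm.ex} is proved.

\section{Proof of Theorem \ref{thm.wsu}}\label{sec.wsu}

We collect the variables in the vectors
$$
 U=(\bm c,s),\quad W=(\theta\bm y,\theta),\quad\zeta=W+(\bm V,0),\quad
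 \mathbb J=(J_1,\ldots,J_n,J_s),\quad\Gamma=(\bm R,\sigma).
$$
In $\cO^\circ$, $U$ is a $C^2$ function of $W$. Its Jacobian is symmetric, because $U$ is the gradient of $\theta\bm y\cdot\bm c-f$ with respect to $W$. We have
$\theta F_i=\na\zeta_i-y_i\na\theta$ and $\theta F_0=\na\theta/\theta$, that is, $\theta F=\mathbb T\na\zeta$ with an invertible matrix $\mathbb T(z)$. By \eqref{2.s},
\begin{equation}\label{5.L}
 \mathbb J=-\mathbb L\na\zeta,\qquad\zeta\cdot\Gamma=\theta G^TAG=\na\zeta^T\mathbb L\na\zeta,
\end{equation}
where $\mathbb L=\mathbb T^T\mathbb M\mathbb T/\theta$ is symmetric, positive definite, and locally Lipschitz continuous in $\cO^\circ$.

\begin{lemma}[Relative entropy inequality]\label{lem.rei}
Let $\cH(t)=\cH(z(t)|\bar z(t))$. Then, for a.e.\ $t\in(0,T)$,
$$
 \cH(t)\le C\int_0^t(1+\cD(z))\,\cH\log(3+\cH^{-2})\,\mathrm dt'.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: the basic inequality.} We test the mass balances of both solutions with $\bar\zeta_i=\bar\theta\bar\eta_i$ and their entropy balances with $\bar\theta$.
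The two solutions have the same energy, so \eqref{3.HE} gives
$$
 \cH(t)\le-\int_0^t\int_\Omega\big(\pa_t\bar\zeta\cdot(U-\bar U)+\na\bar\zeta:(\mathbb J-\bar{\mathbb J})+\bar\zeta\cdot(\Gamma-\bar\Gamma)\big)\dx\,\mathrm dt'.
$$
Let $\cK\subset\cO^\circ$ be a compact neighborhood of the range of $\bar z$, and let $\psi\in C_c^\infty(\cO^\circ)$ equal one near $\cK$. We set
$$
 \phi=\psi(z)(W-\bar W)+(\bm q(\Phi-\bar\Phi),0).
$$
By \eqref{3.inv}, $|\na\phi|\le C(1+|G|+|\na(\Phi-\bar\Phi)|)$. So $\phi\in L^2(0,T;H^1(\Omega))$ is a valid test function in
$\pa_t\bar U+\diver\bar{\mathbb J}=\bar\Gamma$, and we add the resulting identity. The electric parts of the time derivatives cancel, since the integrals of
$\pa_t\bar\Phi(\rho-\bar\rho)$ and $\pa_t\bar\rho(\Phi-\bar\Phi)$ both equal $\cB(\pa_t\bar\Phi,\Phi-\bar\Phi)$. We obtain
$\cH(t)\le\int_0^t\int_\Omega(I_1+I_2)\dx\,\mathrm dt'$ with
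\begin{align*}
 I_1&=-\pa_t\bar W\cdot(U-\bar U)+\psi(z)\pa_t\bar U\cdot(W-\bar W),\\
 I_2&=-\na\bar\zeta:(\mathbb J-\bar{\mathbb J})-\bar{\mathbb J}:\na\phi-\bar\zeta\cdot(\Gamma-\bar\Gamma)-\bar\Gamma\cdot\phi.
\end{align*}

\emph{Step 2: the set $\{z\in\cK\}$.} Here $\phi=\zeta-\bar\zeta$. The symmetry of the Jacobian gives
$$
 I_1=-\pa_t\bar W\cdot\big(U-\bar U-U'(\bar W)(W-\bar W)\big)\le C|z-\bar z|^2.
$$
Let $Q=\na(\zeta-\bar\zeta)$. Using \eqref{5.L} and $\bm q\cdot\bm R=0$, we rearrange
$$
 I_2=-Q^T(\mathbb L\na\zeta-\bar{\mathbb L}\na\bar\zeta)+(W-\bar W)\cdot(\Gamma-\bar\Gamma).
$$
The functions $\mathbb L$, $\bm R$, $\sigma_R$ are Lipschitz continuous on $\cK$, and $\na\bar\zeta$ is bounded. Hence
$\sigma-\bar\sigma=Q^T\mathbb LQ/\theta+O(|Q|+|z-\bar z|)$, and
$$
 I_2\le-\frac{\bar\theta}{\theta}Q^T\mathbb LQ+C|z-\bar z|\big(|Q|+|z-\bar z|\big)\le C|z-\bar z|^2.
$$
By Lemma \ref{lem.H}, $I_1+I_2\le CH$ on this set.

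\emph{Step 3: the set $\Omega_b=\{z\notin\cK\}$.} Lemma \ref{lem.H} gives $I_1\le CH$. The term $\bar\Gamma\cdot\phi$ is bounded, as $\bm q\cdot\bar{\bm R}=0$. By (A4), \eqref{3.Theta},
and Young's inequality, there is $c_*>0$ such that
$$
 I_2\le-\bar\theta\sigma+C(1+|\mathbb J|+|\bm R|+|\na\phi|)\le-c_*|G|^2+C\big(H+\Theta+|\na(\Phi-\bar\Phi)|^2\big).
$$
It remains to estimate $\int_{\Omega_b}\Theta\dx$ at a fixed time. Observe that $|\Omega_b|\le C\cH$.

Choose $M$ such that $1/M<\theta<M$ on $\cK$, and let
$$
 \pi=(\theta^{-k/2}-M^{k/2})_++(\theta^{l/2}-M^{l/2})_+.
$$
This function vanishes outside $\Omega_b$, and it satisfies $|\na\pi|\le C|G|$ and $\kappa_0\le C(1+\pi^2)$. If $\cH$ is smaller than a suitable constant $\delta_0>0$, then
$|\Omega_b|\le|\Omega|/2$, and the H\"older and Sobolev--Poincar\'e inequalities yield
$$
 \int_{\Omega_b}\kappa_0\dx\le C\cH+C\cH^{2/3}\int_{\Omega_b}|G|^2\dx.
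$$
For small $\delta_0$, the last term is absorbed by $-c_*|G|^2$. If $\cH\ge\delta_0$, we use instead $\|\kappa_0\|_1\le C(1+\cD)\cH/\delta_0$, which follows from \eqref{3.b}.

For the other part of $\Theta$, we split at $|\bm c|=M'\ge1$. Lemma \ref{lem.H} and \eqref{3.d} show that
$$
 \int_{\Omega_b}|\bm c|\log^2(2+|\bm c|)\dx\le C\cH\log(2+M')+C(M')^{-(r-1)/2}(1+\cD).
$$
The choice $M'=1+\cH^{-2/(r-1)}$ finishes the proof. (If $\cH=0$, then $\Omega_b$ is a null set.)
\end{proof}

The function $x\log(3+x^{-2})$ is increasing, and its reciprocal is not integrable at zero. Since $\cH$ is bounded and $\cD(z)\in L^1(0,T)$, Osgood's lemma implies that
$\cH=0$ a.e. Thus $z=\bar z$, and Theorem \ref{thm.wsu} follows.

\section{Proof of Theorem \ref{thm.exp}}\label{sec.exp}

Let $\mathcal X$ be the set of admissible states such that
$$
 \cE(z)=\cE(z^0),\qquad\int_\Omega(\bm c-\bm c^0)\dx\in\cS,\qquad\int_\Omega s\dx\ge\int_\Omega s^0\dx.
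$$
Lemma \ref{lem.key} holds uniformly on $\mathcal X$. Test functions depending only on $t$ show that a weak solution satisfies $z(t)\in\mathcal X$ for a.e.\ $t$, and
\begin{equation}\label{6.S}
 \frac{\mathrm d}{\mathrm dt}\int_\Omega s\dx\ge\cD(z)\quad\mbox{in the sense of distributions}.
\end{equation}
The total entropy is bounded, so $\cD(z)\in L^1(0,\infty)$. By Theorem \ref{thm.ex}, we have $\inf_{\mathcal X}\cD=0$.

\begin{lemma}[Equilibrium]\label{lem.eq}
There is exactly one $z^\infty\in\mathcal X$ with $\cD(z^\infty)=0$. It takes values in a compact subset of $\cO^\circ$, $\theta^\infty$ and $\bm\eta^\infty$ are constant, and
$\bm\eta^\infty\perp\cS$. For every admissible $z$ with $\cE(z)=\cE(z^0)$ and $\int_\Omega(\bm c-\bm c^0)\dx\in\cS$,
\begin{equation}\label{6.H}
 \cH(z|z^\infty)=\theta^\infty\int_\Omega(s^\infty-s)\dx.
\end{equation}
Every sequence in $\mathcal X$ with $\cD(z_j)\to0$ converges to $z^\infty$ in measure, and $\Phi_j\to\Phi^\infty$ uniformly.
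\end{lemma}

\begin{proof}
By Lemma \ref{lem.comp}, such a sequence has a subsequence converging to some $z^\infty\in\mathcal X$ with $G=0$ and $\sigma_R=0$ a.e. Then $\theta^\infty$ is constant, and $\Phi^\infty$ is bounded.
Omitting the superscript, consider
$$
 \pi_i=\sqrt{c_i}\,e^{\ell_i},\qquad\ell_i=\tfrac12\big(y_i-\log c_i+V_i/\theta\big).
$$
This is a $C^1$ function of $(\sqrt{\bm c},\Phi)$. It is thus absolutely continuous on almost every line parallel to an axis, with $\na\pi_i=\frac12e^{\ell_i}G_i=0$. So $\pi_i$ is constant, and
either $c_i=0$ a.e.\ or $c_i>0$ a.e. In the first case, $\bm c(x)$ and $\int_\Omega\bm c\dx$ would have the same nonempty set of vanishing components, which contradicts (A6).
Therefore $\eta_i=2\log\pi_i$ is constant and $\bm y$ is bounded. The first part of (A6) gives $\bm\eta\perp\cS$.

Now \eqref{6.H} follows from \eqref{3.HE}. It shows that $z^\infty$ is the unique maximizer of the entropy under the two constraints. The argument applies to every state in $\mathcal X$ with $\cD=0$.
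Hence this state is unique, and the whole sequence converges.
\end{proof}

\begin{lemma}[Entropy production inequality]\label{lem.eep}
There is $C>0$ such that $\cH(z|z^\infty)\le C\cD(z)$ for all $z\in\mathcal X$.
\end{lemma}

\begin{proof}
By \eqref{6.H}, $\cH$ is bounded on $\mathcal X$. So we may assume that $\cD$ is as small as we like. By Lemmas \ref{lem.key} and \ref{lem.eq}, $z$ is then close to $z^\infty$ in measure, $\Phi$ is close to
$\Phi^\infty$ in $L^\infty(\Omega)$, and $1+|\bm c|+u+|s|$ is bounded in $L^{3/2}(\Omega)$. We write $\delta\bm c=\bm c-\bm c^\infty$, and similarly for the other quantities.

\emph{Step 1: large deviations from equilibrium.} Let $\Xi=(\delta\bm\eta,\delta v)$, with $|\Xi|=\infty$ if some $c_i$ vanishes, and let $r_0=|v^\infty|/4$. On $\{|\Xi|\le2r_0\}$, the state $z$ lies in a fixed
compact subset of $\cO^\circ$, and $|\na\Xi|\le C|G|$ by \eqref{3.eta}. The functions
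$$
 \widehat\Xi=\chi(|\Xi|/r_0)\,\Xi,\qquad\pi=1-\chi(2|\Xi|/r_0)
$$
are Lipschitz functions of $(\sqrt{\bm c},\log\theta,\Phi)$. They belong to $H^1(\Omega)$, with gradients bounded by $C|G|$. The function $\pi$ vanishes on at least half of $\Omega$, and it equals one on
$\Omega_b=\{|\Xi|>r_0\}$. The Sobolev--Poincar\'e inequality gives $|\Omega_b|^{1/3}\le\|\pi\|_6^2\le C\cD$. By H\"older's inequality,
\begin{equation}\label{6.bad}
 \int_{\Omega_b}(1+|\bm c|+u+|s|)\dx\le C\cD.
\end{equation}
Let $(\bm\mu,\mu_0)$ be the mean value of $\widehat\Xi$, so that $|\mu_0|\le|v^\infty|$. Outside $\Omega_b$, we have $\widehat\Xi=\Xi$ and $P_\cS\delta\bm\eta=P_\cS(\bm y+\bm E/\theta)$.
The Poincar\'e inequality, (A6), and \eqref{6.bad} imply that
\begin{equation}\label{6.poi}
 \|\widehat\Xi-(\bm\mu,\mu_0)\|_2^2+|P_\cS\bm\mu|^2\le C\cD.
\end{equation}

\emph{Step 2: the conservation laws.} Set $\Delta=(\delta\bm c,\,\delta u+\bm V\cdot\delta\bm c)$. Outside $\Omega_b$, Lemma \ref{lem.H} gives $|\Delta|^2\le CH$. There, by the convexity of $-s$ and the identity
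$\delta\bm y=\delta\bm\eta+\delta v\bm V+v^\infty\bm q\,\delta\Phi$,
$$
 \frac{H}{\theta^\infty}\le\delta\bm c\cdot\delta\bm y+\delta u\,\delta v=\Delta\cdot\widehat\Xi+v^\infty\delta\rho\,\delta\Phi.
$$
On $\Omega_b$, all these terms are controlled by \eqref{6.bad}. We integrate and use \eqref{6.poi} and $\int_\Omega\delta\rho\,\delta\Phi\dx=\cB(\delta\Phi)$:
$$
 \frac1{\theta^\infty}\int_\Omega H\dx\le(\bm\mu,\mu_0)\cdot\int_\Omega\Delta\dx+v^\infty\cB(\delta\Phi)+C\big(\sqrt{\cH\cD}+\cD\big).
$$
Since $\int_\Omega\delta\bm c\dx\in\cS$, the contribution of $\bm\mu$ is at most $|P_\cS\bm\mu|\|\delta\bm c\|_1\le C(\sqrt{\cH\cD}+\cD)$. Since $\cE(z)=\cE(z^\infty)$,
$$
 \int_\Omega(\delta u+\bm V\cdot\delta\bm c)\dx=\tfrac12\cB(\Phi^\infty)-\tfrac12\cB(\Phi)+\cB(\Phi,\delta\Phi)=\tfrac12\cB(\delta\Phi).
$$
Finally, $\mu_0/2+v^\infty\le-1/(2\theta^\infty)$. We arrive at $\cH\le C(\sqrt{\cH\cD}+\cD)$, and Young's inequality concludes the proof.
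\end{proof}

Let $z$ be a weak solution. By \eqref{6.S}, \eqref{6.H}, and Lemma \ref{lem.eep}, there is $\gamma>0$ such that $\cH(t)=\cH(z(t)|z^\infty)$ satisfies
$\mathrm d\cH/\mathrm dt\le-\gamma\cH$ in the sense of distributions. Together with $z(t)\in\mathcal X$, this gives
$$
 \cH(t)\le e^{-\gamma t}\,\theta^\infty\int_\Omega(s^\infty-s^0)\dx\quad\mbox{for a.e. }t>0.
$$
By Lemma \ref{lem.H} and the coercivity of $\cB$, we have $\|\delta\bm c\|_1+\|\delta u\|_1+\|\delta\Phi\|_{H^1(\Omega)}\le C(\sqrt\cH+\cH)$. The proof of Theorem \ref{thm.exp} is complete.

\end{document}
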